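\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dv}{\partial_{\mathrm{v}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Dulmage--Mendelsohn percolation in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delete each vertex of the cubic lattice with a small probability. We show that the Dulmage--Mendelsohn decomposition of the remaining graph has a single giant region. The monomers of this region all lie on one sublattice, and each sublattice is selected with probability one half. This is the symmetry-broken phase found numerically by Bhola, Biswas, Islam and Damle. The proof removes trapped monomers scale by scale and routes the remaining charge by a flow that is small on every large surface. It covers other bipartite lattices of dimension at least three and gives the limit law of the number of extended zero modes of random hopping matrices.
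\end{abstract}

\section{Introduction}

The maximum matchings of a randomly diluted bipartite lattice determine how many zero-energy states a particle hopping on that lattice has, and where these states live. Simulations indicate that in three dimensions the matchings have a percolation transition of their own, followed at lower dilution by a transition that breaks the symmetry between the two sublattices \cite{BBID22}. To our knowledge, the evidence has so far been numerical. In this paper we prove that the percolating, symmetry-broken phase exists.

The basic example is the torus $\T=(\Z/2L\Z)^d$. Let $n$ be its number of vertices and let $A$ and $B$ be its two bipartition classes. In the \emph{independent model}, each vertex is \emph{vacant} with probability $p$, independently of the others, and $G$ is the subgraph induced by the vertices that are not vacant. The \emph{compensated model} is obtained by conditioning $A$ and $B$ to contain the same number of vacancies, a constraint that is imposed in \cite{BBID22}.

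A \emph{monomer} of a matching is a vertex that it leaves uncovered. For a finite bipartite graph $H$, let $D(H)$ be the set of vertices that are monomers of at least one maximum matching, and write $N_H(S)$ for the set of neighbors of $S$. The theorem of Dulmage and Mendelsohn \cite{DM58}, see also \cite[Section~3.2]{LP86}, states that $D(H)$ is an independent set and that every maximum matching matches $N_H(D(H))$ into $D(H)$. With $D_A=D(H)\cap A$, the connected components of the subgraph induced by $D_A\cup N_H(D_A)$ are the \emph{$A$-regions} of $H$. The \emph{$B$-regions} are defined in the same way, and the components of what is left are the \emph{perfectly matched regions}. No edge of a maximum matching joins two different regions.

On the cubic lattice with $p$ below about $0.35$, the samples of \cite{BBID22} have exactly one percolating region. It is an $A$-region or a $B$-region with equal probability, and all perfectly matched regions are small. Our main result, Theorem~\ref{thm:main}, establishes this picture for small $p$ in every dimension $d\ge3$, in both models.

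The mechanism is as follows. Give charge $+1$ to the vertices of $A$ and $-1$ to those of $B$. Clusters of vacancies trap monomers of both signs, at positive density and at all length scales. Once the trapped monomers are removed, a net charge $Q$ of order $\sqrt n$ remains. We show that this charge cannot be confined by any surface, so that the sign of $Q$ decides the type of a region that fills most of the torus. In the compensated model $G$ itself is neutral, and $Q$ comes entirely from the trapped monomers. In Section~\ref{sec:modes} we identify $|Q|$ as the number of extended zero modes.

Our argument is perturbative. It does not locate the transitions, and it does not reach the intermediate phase with two percolating regions that is also reported in \cite{BBID22}.

\subsection{Notation}

Distances, diameters and balls $\cB(x,t)$ refer to the graph metric of the undiluted torus $\T$. We identify a set of vertices with the subgraph of $\T$ that it induces. For $U\subseteq\T$, we write $\partial U$ for the set of edges of $\T$ with exactly one endpoint in $U$, and $\dv U$ for the set of all endpoints of these edges. A set is \emph{$r$-linked} if any two of its points are joined by a sequence of its points with steps of length at most $r$.

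We let $\chi=\1_A-\1_B$, and we write $f(U)=\sum_{x\in U}f(x)$ for a function $f$ on $\T$.

The positive constants $C$ and $c$ depend only on the lattice, and their values may differ between occurrences. Throughout, $p$ is smaller than such a constant. An event holds \emph{with high probability} if its probability tends to one as $L\to\infty$ with $p$ fixed.

\subsection{Previous work}

The relation between monomers and zero modes goes back to Longuet-Higgins \cite{LH50}. The percolation problem for the regions was introduced and studied by simulation in \cite{BBID22}. Its analogue on non-bipartite lattices was simulated in \cite{BD23} and solved for the kagome and related lattices in \cite{BD25}, where every connected cluster carries at most one monomer. Basu, Holroyd, Martin and W\"astlund \cite{BHMW16} obtained rigorous results on maximum matchings of diluted bipartite lattices when vacancies are much rarer on one sublattice than on the other. Their results do not cover equal densities.

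By K\H{o}nig's theorem, $D(G)$ is the intersection of all maximum independent sets of $G$. Our problem therefore concerns the ground states of a disordered hard-core model, and the closest rigorous work is on the Imry--Ma phenomenon \cite{IM75}. In the plane, dilution destroys the order of the hard-core model \cite{ACHP26}. For $d\ge3$, order in the random-field Ising model was proved in \cite{Imb85,BK88}, and again by Ding and Zhuang \cite{DZ24}, who combined a transformation of the disorder with the contour estimate of \cite{Cha83,FFS84}. Their method was extended in \cite{CZLZ25} to other systems, including a hard-core model with quenched blocked sites.

Long-range order in this sense does not by itself produce a giant $A$- or $B$-region. The regions depend on all ground states at once, and an exact tie between the two phases would put most vertices in perfectly matched regions. We identify the difference between the two phases as the charge $Q$ and find its limit law, also under compensation. We do not transform the disorder inside contours, so the proof applies to lattices such as diamond whose classes are not translates of each other.

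Several of our tools are borrowed. Absorbing small contours into an effective field, one scale at a time, is the strategy of \cite{Imb85,BK88}. Our rule for doing so is the cycle rule for minimum spanning trees, applied to a transversal matroid. Proposition~\ref{prp:surface} plays the role of the estimate of \cite{Cha83,FFS84}. To prove it we write the noise as a divergence and pair the resulting flow with a discrete gradient, as H\"utter and Rigollet \cite{HR16} do for total variation denoising, where they show that the electrical flow has bounded variance on grids of dimension $d\ge3$. Since we need pieces of finite range, we use a dyadic averaging flow of the kind found in \cite{MU17}, together with the covering argument for greedy lattice animals from \cite{CGGK93}.

\section{The giant region}

We first describe the graphs to which the result applies.

\begin{definition}[Lattice]
A \emph{lattice of dimension $d$} is a connected, $\Delta$-regular, simple bipartite graph $\Gamma$ with classes $A$ and $B$ such that
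\begin{enumerate}
\item $\Z^d$ acts freely on $\Gamma$ by automorphisms that preserve $A$ and $B$, with finitely many orbits;
\item some automorphism $\phi$ of $\Gamma$ exchanges $A$ and $B$ and normalizes this action.
\end{enumerate}
The associated torus is $\T=\Gamma/L\Z^d$, and $n=|\T|$.
\end{definition}

For the hypercubic lattice, take the translations by $2\Z^d$ and let $\phi$ be a unit shift. For the body-centered cubic lattice, $\phi$ is the shift along an edge. For the diamond lattice, it is the inversion through the midpoint of an edge. The independent and compensated models are defined on $\T$ as before.

\begin{theorem}[Percolation and sublattice symmetry breaking]
\label{thm:main}
Let $\Gamma$ be a lattice of dimension $d\ge3$. There are $p_0,C>0$ such that for every $p\in(0,p_0)$ there is a number $\theta\ge1-p\log^C(1/p)$ for which the following hold as $L\to\infty$, in the independent and in the compensated model.
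\begin{enumerate}
\item[(i)] With high probability, $G$ has an $A$- or $B$-region $\cR$ such that every connected component of $\T\setminus\cR$, and hence every other region, has diameter at most $(\log n)^C$.
\item[(ii)] $|\cR|/n\to\theta$ in probability.
\item[(iii)] The probability that $\cR$ is an $A$-region tends to $1/2$, and so does the probability that it is a $B$-region.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:main}. It combines the propositions of Sections~\ref{sec:peeling} and~\ref{sec:comp}.

We need little about the geometry of $\Gamma$. Choosing one vertex in each orbit gives coordinates $(z,a)$ on $\T$, with $z\in\Z_L^d$ and $a$ in a finite set $\{1,\dots,n_0\}$. The vertices that share a value of $z$ form a \emph{cell}. The map from vertices to cells is a quasi-isometry with constants independent of $L$, so $|\cB(x,t)|\le Ct^d$ for $t\ge1$. Balls of radius $cL$ in $\T$ are isomorphic to balls of $\Gamma$. If $U$ lies in such a ball, the isoperimetric inequality of $\Z^d$, applied to the set of cells that meet $U$, gives
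\begin{equation}
\label{eq:iso}
|\partial U|\ge c|U|^{1/2}.
\end{equation}
Since $\Gamma$ is quasi-isometric to $\Z^d$, its cycle space is generated by the cycles of length at most some constant $r\ge2$, which we now fix. The \emph{contours} of $U$ are the maximal $r$-linked subsets of $\dv U$. The next lemma follows the cycle space argument of \cite{Tim13}.

\begin{lemma}
\label{lem:contour}
If $U$ has a contour with $s\le cL$ vertices, then $U$ or $\T\setminus U$ has a connected component of diameter at most $Cs$.
\end{lemma}

\begin{proof}
Let $F$ be the set of edges of $\partial U$ whose endpoints lie in the contour. A cycle of length at most $r$ that uses an edge of $F$ uses no edge of $\partial U\setminus F$, so it has an even number of edges in $F$. The contour has diameter at most $rs$, so $F$ lifts to $\Gamma$, where it meets every cycle in an even number of edges. Hence the lift is the edge boundary of a set $W$. The vertices at distance more than $Cs$ from the lift are joined to each other by paths that avoid it. After passing to the complement if necessary, $W$ therefore lies within distance $Cs$ of the lift. Projecting back, we get a nonempty $W\subseteq\T$ of diameter at most $Cs$ with $\partial W=F\subseteq\partial U$. A component of $U$ or of $\T\setminus U$ that meets $W$ cannot cross $F$, so it is contained in $W$.
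\end{proof}

\section{Removing the trapped monomers}
\label{sec:peeling}

In this section we work in the independent model.

\subsection{Circuits}

Let $H$ be an induced subgraph of $\T$. A \emph{circuit} of $H$ is a set $S\subseteq H$ that lies in one class and is minimal subject to $|N_H(S)|<|S|$. By minimality, $|N_H(S)|=|S|-1$ and $S\cup N_H(S)$ is connected. Give the vertices independent uniform \emph{labels} in $[0,1]$. The \emph{top} of a circuit is its vertex of largest label.

Let $M$ be a symmetric matrix indexed by $\T$ whose entries on the edges are independent with atomless laws, independent of everything else, and whose other entries vanish. Let $M_H$ be its principal submatrix on $H$. The vectors of $\ker M_H$ are the \emph{zero modes} of $H$. The restrictions of a zero mode to $A$ and to $B$ are again zero modes. Almost surely, a set of columns of $M_H$ from one class is linearly independent if and only if some matching of $H$ covers it \cite{Edm67}. By Hall's theorem, the circuits are thus the minimal dependent sets of columns.

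\begin{lemma}
\label{lem:circuits}
The following hold almost surely.
\begin{enumerate}
\item[(a)] $D(H)$ is the union of the circuits, and also the union of the supports of the zero modes.
\item[(b)] If $S\subseteq H$ lies in one class, then at least $|S|-|N_H(S)|$ of its vertices are tops of circuits contained in $S$.
\item[(c)] If $X$ is a set of tops of circuits of $H$, then the zero modes of $H\setminus X$ are the zero modes of $H$ that vanish on $X$. In particular, the circuits of $H\setminus X$ are the circuits of $H$ that avoid $X$.
\item[(d)] If $U$ is an $A$-region of $H$, then $\chi(U)\ge1$, and $M_H$ maps the vectors supported on $U\cap A$ onto the vectors supported on $U\cap B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subsets of a class covered by maximum matchings are the bases of its columns, and a column is omitted by some basis if and only if it lies in a circuit. This gives (a). A vertex is the top of a circuit in $S$ if and only if its column is spanned by the columns of $S$ with smaller labels. The number of such vertices is $|S|$ minus the rank of $S$, and the rank is at most $|N_H(S)|$. This gives (b). By induction on the label, each row of $M_H$ indexed by $X$ is a combination of rows indexed by $H\setminus X$, which gives (c). Finally, every maximum matching matches $U\cap B$ into $U\cap A$, and one of them has a monomer in $U\cap A$. This gives (d).
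\end{proof}

\subsection{The peeling process}

Define the constants and scales
\[
K=200d^3,\quad \kappa=2dK,\qquad R_0=\lceil\log^2(1/p)\rceil,\quad R_{j+1}=R_j^K,\qquad s_j=R_j^{40d^2},\quad t_j=s_j^2 .
\]
Let $X_0$ be the set of vacancies, and for $j\ge0$ set
\[
G_j=\T\setminus(X_0\cup\dots\cup X_j),\qquad
X_{j+1}=\{\text{tops of circuits of $G_j$ of diameter at most }R_{j+1}\}.
\]
Thus $G_0=G$. Let $X_j'\subseteq X_{j+1}$ be the set of tops of circuits of $G_j$ of diameter at most $t_j$.

Whether $x\in X_j$ depends only on the vacancies and labels in $\cB(x,2R_j)$. Hence
\[
\pi_j=\max_x\p(x\in X_j)
\]
is the same for all $L\ge R_{j+1}$, and we always mean this common value. We also write
\[
\xi_j=\chi\1_{X_j},\qquad \chi_k(U)=\chi(U\cap G_k),\qquad Q_k=\chi_k(\T)=-\sum_{j\le k}\xi_j(\T).
\]
The construction commutes with the automorphisms of $\T$. Since $\phi$ descends to $\T$, we have $\E\,\xi_j(\T)=0$.

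Set $\iota(U)=1$ if $U$ contains more than half of the vertices $(z,1)$, $z\in\Z_L^d$, and $\iota(U)=0$ otherwise. The next proposition bounds the charge removed from a set by a sum over its boundary. It is the only place where we need $d\ge3$.

\begin{proposition}[Surface bound]
\label{prp:surface}
Let $k\ge0$ and $L\ge R_{k+1}$. There is a random weight $w_k\colon\T\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] $w_k(x)\ge1$ whenever $\dist(x,X_j)\le R_j$ for some $j\le k$.
\item[(b)] For every $U\subseteq\T$, we have $\big|\sum_{j\le k}\xi_j(U)+\iota(U)Q_k\big|\le Cw_k(\dv U)$.
\item[(c)] Call a set $\gamma$ \emph{$k$-heavy} if it is $r$-linked, $|\gamma|\ge s_k$ and $w_k(\gamma)>|\gamma|/R_0$. If $\pi_j\le R_j^{-\kappa}$ for all $j\le k$, then any given vertex lies in a $k$-heavy set with probability at most $\exp(-R_k^2)$.
\end{enumerate}
\end{proposition}

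The proof can be found in Appendix~\ref{app:surface}.

\subsection{A bound on the charge of a closed set}

Call $U\subseteq\T$ \emph{$A$-closed at level $k$} if no edge of $G_k$ joins $U\cap A$ to $B\setminus U$, and define \emph{$B$-closed} in the same way. We associate with $U$ a set $\widehat U$, which also depends on $k$, in two steps. First delete from $U$ its components of diameter at most $t_k$, and call the result $U'$. Then add to $U'$ the components of $\T\setminus U'$ of diameter at most $t_k$.

\begin{proposition}
\label{prp:charge}
Let $L\ge R_{k+1}$. If $U$ is $A$-closed at level $k$ and no contour of $\widehat U$ is $k$-heavy, then
\begin{equation}
\label{eq:charge}
\chi_k(U)\le\iota(\widehat U)\,Q_k-\frac{|\partial\widehat U|}{2\Delta}+\big|(U\cup\widehat U)\cap X_k'\big| .
\end{equation}
The same holds for $B$-closed sets, with $-\chi_k$ and $-Q_k$ in place of $\chi_k$ and $Q_k$.
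\end{proposition}

\begin{proof}
A deleted component $W$ is $A$-closed. Lemma~\ref{lem:circuits}(b), applied to $W\cap A\cap G_k$, gives $\chi_k(W)\le|W\cap A\cap X_k'|$. The set $U'$ is also $A$-closed, so an added component $W$ is $B$-closed and satisfies $-\chi_k(W)\le|W\cap B\cap X_k'|$. Summing over components, we get
\[
\chi_k(U)\le\chi_k(\widehat U)+\big|(U\cup\widehat U)\cap X_k'\big| .
\]

Every edge that leaves $\widehat U$ starts in $U$ and ends outside $U$, so $\widehat U$ is $A$-closed. Let $e_A$ be the number of these edges that start in $A$. Each of them has an endpoint outside $G_k$, so $e_A\le\Delta w_k(\dv\widehat U)$ by Proposition~\ref{prp:surface}(a). Counting the edges at the vertices of $\widehat U$ gives
\begin{equation}
\label{eq:count}
\Delta\,\chi(\widehat U)=2e_A-|\partial\widehat U| .
\end{equation}
With Proposition~\ref{prp:surface}(b), it follows that
\[
\chi_k(\widehat U)=\chi(\widehat U)-\sum_{j\le k}\xi_j(\widehat U)\le\iota(\widehat U)Q_k-\frac{|\partial\widehat U|}{\Delta}+Cw_k(\dv\widehat U).
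\]
Each added component is adjacent to $U'$. Hence all components of $\widehat U$ and of its complement have diameter greater than $t_k=s_k^2$. By Lemma~\ref{lem:contour}, every contour of $\widehat U$ has at least $s_k$ vertices. None is $k$-heavy, so $w_k(\dv\widehat U)\le2|\partial\widehat U|/R_0$. This proves \eqref{eq:charge}, because $R_0$ is large when $p$ is small. The proof for $B$-closed sets is identical.
\end{proof}

A circuit together with its neighbors has charge $\pm1$. By \eqref{eq:charge}, a large circuit therefore requires a heavy contour or a great many small circuits. This leads to an induction on scales, which we carry out in Appendix~\ref{app:peeling}.

\begin{proposition}
\label{prp:decay}
We have $\pi_0=p$, $\pi_1\le CR_1^{2d}p^2$ and $\pi_{k+2}\le e^{-R_k}$ for all $k\ge0$. In particular, $\pi_j\le R_j^{-\kappa}$ for all $j$.
\end{proposition}

\subsection{The free charge}

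Let $k(n)$ be the least $k\ge1$ with $R_{k-1}\ge\log^2n$. For large $n$ we have $R_{k(n)+2}\le(\log n)^C\le L$. We call $Q=Q_{k(n)}$ the \emph{free charge}.

\begin{proposition}
\label{prp:clt}
In the independent model, $Q/\sqrt n$ converges in law to $\cN(0,\sigma^2)$, where $\sigma>0$ and $\sigma^2/p\to1$ as $p\to0$.
\end{proposition}

\begin{proof}
The variables $\xi_j(x)$ and $\xi_j(y)$ are independent when $\dist(x,y)>4R_j$, so
\begin{equation}
\label{eq:var}
\E\,\xi_j(\T)^2\le CnR_j^d\pi_j,\qquad j\le k(n).
\end{equation}
For fixed $J$, the centered variable $Q_J$ is a sum of bounded terms with a periodic law and a finite range of dependence. Its variance is $\sigma_J^2n$ for large $L$, and $Q_J/\sqrt n$ converges to $\cN(0,\sigma_J^2)$ by the central limit theorem for dependency graphs of bounded degree \cite{BR89}. Proposition~\ref{prp:decay} gives
\[
\sum_{j\ge1}(R_j^d\pi_j)^{1/2}\le p\log^C(1/p).
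\]
By \eqref{eq:var}, the $L^2$ norm of $(Q-Q_J)/\sqrt n$ thus tends to zero as $J\to\infty$, uniformly over $n$ with $k(n)\ge J$. Hence $\sigma_J$ has a limit $\sigma$ and $Q/\sqrt n$ converges to $\cN(0,\sigma^2)$. Finally, $\sigma_0^2=p(1-p)$ and $|\sigma-\sigma_0|\le p\log^C(1/p)$.
\end{proof}

\section{Compensated dilution}
\label{sec:comp}

The compensated model is the independent model conditioned on $\{N=0\}$, where $N=\xi_0(\T)$. This removes the leading term of $Q$, so we have to show again that $Q$ fluctuates.

\begin{proposition}
\label{prp:comp}
The sequence $\sqrt n\,\p(N=0)$ has a positive limit. Conditionally on $N=0$, the variable $Q/\sqrt n$ converges in law to $\cN(0,\sigma_{\mathrm c}^2)$ for some $\sigma_{\mathrm c}>0$.
\end{proposition}

\begin{proof}
Let $I$ be the set of vertices of $A$ all of whose neighbors are vacant. Let $\cF$ be generated by the labels, the vacancies in $B$ and the vacancies in $A\setminus I$. A vertex of $I$ is either vacant or isolated in $G$. In the second case it is a circuit on its own, so it belongs to $X_1$, and it affects no other circuit. Hence $G_1$ and $Q$ are $\cF$-measurable.

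Let $\widetilde N=\E[N\mid\cF]$. Given $\cF$, the difference $N-\widetilde N$ is a centered binomial variable with parameters $|I|$ and $p$. By \eqref{eq:hoeffding} below, $|I|$ is within $n^{2/3}$ of $np^\Delta/2$ outside an event of probability $o(1/n)$. When this is the case, the local limit theorem for the binomial law gives
\[
\sqrt n\,\p(N=0\mid\cF)=\alpha\exp(-\beta\widetilde N^2/n)+o(1)
\]
uniformly, with $\alpha,\beta>0$ depending on $p$. The variable $\widetilde N$ is a centered sum of bounded local terms. The proof of Proposition~\ref{prp:clt}, applied to linear combinations, shows that $(Q,\widetilde N)/\sqrt n$ converges to a centered Gaussian vector $(Z_1,Z_2)$. Therefore, for bounded continuous $h$,
\[
\sqrt n\,\E\big[h(Q/\sqrt n)\1_{\{N=0\}}\big]\longrightarrow\alpha\,\E\big[h(Z_1)e^{-\beta Z_2^2}\big].
\]
Taking $h=1$ gives the first claim. Reweighting the law of $(Z_1,Z_2)$ by $e^{-\beta Z_2^2}$ gives a centered Gaussian law with the same null sets. Since $Z_1\ne0$ almost surely, its variance under the new law is positive.
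\end{proof}

\section{Application to zero modes}
\label{sec:modes}

The matrix $M_G$ is the Hamiltonian of a particle that hops on $G$ with random amplitudes. Let $\cZ=\ker M_G$, and let $\cZ_t$ be the span of the zero modes whose support has diameter at most $t$. We show that $\cZ$ has no basis of vectors with small supports, and we count the modes that are missing.

\begin{theorem}[Extended zero modes]
\label{thm:modes}
In the setting of Theorem~\ref{thm:main}, with high probability the space $\cZ_t$ is the same for all $t\in[(\log n)^C,cL]$. Moreover,
\[
\frac{\dim\cZ-\dim\cZ_{cL}}{\sqrt n}
\]
converges in law to the absolute value of a centered Gaussian variable. The variance of this variable is $\sigma^2>0$ in the independent model and $\sigma_{\mathrm c}^2>0$ in the compensated model.
\end{theorem}

The proof, in Appendix~\ref{app:modes}, shows that the numerator equals $|Q|$ with high probability. The theorem is about supports only. It does not say how the $\ell_2$ mass of an extended mode is distributed.

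\appendix

\section{Proofs}

Unless stated otherwise, probabilities refer to the independent model. We use two concentration bounds. Let $(V_x)$ be random variables indexed by a subset of $\T$, where $V_x$ depends only on the vacancies and labels in $\cB(x,\rho)$, with $\rho\ge1$. Then
\begin{align}
\p\Big(\Big|\sum_xV_x\Big|\ge t\Big)&\le2\exp\Big(-\frac{ct^2}{\rho^d\sum_xb_x^2}\Big)&&\text{if }\E V_x=0\text{ and }|V_x|\le b_x,\label{eq:hoeffding}\\
\p\Big(\sum_xV_x\ge t\Big)&\le\exp(-ct/\rho^d)&&\text{if }V_x\in\{0,1\}\text{ and }t\ge4\sum_x\E V_x.\label{eq:chernoff}
\end{align}
Indeed, as in \cite{Jan04}, split the variables into $q\le C\rho^d$ families, each consisting of independent variables, and apply H\"older's inequality. This gives $\E e^{u\sum V_x}\le e^{qu^2\sum b_x^2/2}$ in the first case and $\E e^{\sum V_x/q}\le e^{2\sum\E V_x/q}$ in the second.

\subsection{Proof of the main theorem: percolation and symmetry breaking}
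\label{app:main}

Here we derive Theorem~\ref{thm:main} from Propositions~\ref{prp:surface} to~\ref{prp:comp}. Let $k=k(n)$, and let $\cE$ be the event that $X_{k+1}=\emptyset$ and that there is no $k$-heavy set. Propositions~\ref{prp:surface} and~\ref{prp:decay} give
\begin{equation}
\label{eq:good}
\p(\cE^c)\le2ne^{-\log^2n}.
\end{equation}
On $\cE$, Proposition~\ref{prp:charge} shows that every set $U$ that is $A$-closed at level $k$ satisfies
\begin{equation}
\label{eq:clean}
\chi_k(U)\le\iota(\widehat U)\,Q-\frac{|\partial\widehat U|}{2\Delta}.
\end{equation}
The same holds for $B$-closed sets with the signs of $\chi_k$ and $Q$ reversed. By Propositions~\ref{prp:clt} and~\ref{prp:comp} and by \eqref{eq:good}, each of the events $\cE\cap\{Q>0\}$ and $\cE\cap\{Q<0\}$ has probability tending to $1/2$ in both models. They are exchanged by $\phi$, so we work on the first.

\medskip\noindent\emph{Existence of the giant region.}
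The graph $G_k$ has no circuit $S\subseteq B$. Otherwise $S\cup N_{G_k}(S)$ would be $B$-closed with charge $-1$, contradicting the version of \eqref{eq:clean} for $B$-closed sets. So every maximum matching of $G_k$ has exactly $Q$ monomers, all in $A$. In particular, $G_k$ has an $A$-region.

By Lemma~\ref{lem:circuits}(d) and \eqref{eq:clean}, every $A$-region $U$ of $G_k$ satisfies $\iota(\widehat U)=1$, and hence $\diam U>t_k$. Suppose that $U_1$ and $U_2$ are two such regions. Then $U_1$ lies in a component of $\T\setminus U_2$ of diameter greater than $t_k$, so $\widehat U_2$ avoids $U_1$. Since $\widehat U_2$ is connected and contains $U_2$, it lies in a component of $\T\setminus U_1$ of diameter greater than $t_k$, so it avoids $\widehat U_1$. But two disjoint sets cannot both have $\iota=1$.

Thus $G_k$ has a single $A$-region $U$. It contains all monomers, so $\chi_k(U)=Q$. Now \eqref{eq:clean} forces $\partial\widehat U=\emptyset$, that is, $\widehat U=\T$. Therefore all components of $\T\setminus U$ have diameter at most $t_k\le(\log n)^C$. By Lemma~\ref{lem:circuits}(a) and (c), $D(G_k)\subseteq D(G)$, so $U$ is contained in an $A$-region $\cR$ of $G$. This proves (i) and (iii).

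\medskip\noindent\emph{Convergence of the density.}
For an integer $t\ge1$, let $\Lambda_t(x)$ be the ball around $x$ of radius $2t$ if $x\in A$ and of radius $2t+1$ if $x\in B$. Its outer layer lies in $A$, so it contains all neighbors of its vertices in $B$. Let $E_t(x)$ be the event that $x$ lies in an $A$-region of $G\cap\Lambda_t(x)$ that meets the outer layer.

A zero mode of $G$ or of $G\cap\Lambda_{t+1}(x)$ that is supported on $A$ restricts to a zero mode of $G\cap\Lambda_t(x)$. Apply this and Lemma~\ref{lem:circuits}(a) along a path from $x$ to the outer layer. We find that $E_{t+1}(x)\subseteq E_t(x)$, and that $x\in\cR$ implies $E_{t_k}(x)$.

Conversely, suppose that $E_{t_k}(x)$ holds and $x\notin\cR$. Let $W$ be the component of $\T\setminus\cR$ that contains $x$. It is $B$-closed at level $0$, and its diameter is at most $t_k$. The region given by $E_{t_k}(x)$ thus contains an edge from some $y\in W\cap A$ to $\cR$. Take a zero mode $\psi$ of $G\cap\Lambda_{t_k}(x)$, supported on $A$, with $\psi(y)\ne0$. The vector $M_G(\psi\1_W)$ vanishes on $W$, so it is supported on $\cR\cap B$. By Lemma~\ref{lem:circuits}(d), we can add to $\psi\1_W$ a vector supported on $\cR\cap A$ to obtain a zero mode of $G$. Hence $y\in D(G)$, and so $y\in\cR$, a contradiction.

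We have shown that $|\cR|=\sum_x\1_{E_{t_k}(x)}$ on $\cE\cap\{Q>0\}$. By \eqref{eq:hoeffding}, this sum is within $n^{2/3}$ of its mean outside an event of probability $o(1/n)$. By Proposition~\ref{prp:comp}, that event is also negligible in the compensated model. The mean divided by $n$ is the average of $\p(E_{t_k}(x))$ over a cell, which may be computed in $\Gamma$. This average is nonincreasing in $t_k$, so it has a limit $\theta$. This proves (ii).

\medskip\noindent\emph{The lower bound on $\theta$.}
Each component $W$ of $\T\setminus U$ is $B$-closed at level $k$. Since $G_k$ has no circuit in $B$, we have $\chi_k(W)\ge0$. These charges add up to $Q-\chi_k(U)=0$, so they all vanish. Let $x\in W$, and let $j\le k$ be the least index with $\diam W\le t_j$. We claim that
\begin{equation}
\label{eq:witness}
\cB(x,3t_j)\text{ meets }X_j\cup\dots\cup X_k,\text{ or else $j\ge1$ and it meets a $(j-1)$-heavy set.}
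\end{equation}
Suppose not. If $j=0$, then no vertex in or next to $W$ has been removed. All edges that leave $W$ then start in $A$, and the count in \eqref{eq:count} gives $\Delta\chi_k(W)=|\partial W|>0$, which is false. If $j\ge1$, then $W$ is $B$-closed at level $j-1$ and $\chi_{j-1}(W)=0$. At that level, $\widehat W$ contains $W$, and $\widehat W\cup\dv\widehat W\subseteq\cB(x,3t_j)$. In particular, $\iota(\widehat W)=0$ and $\widehat W$ avoids $X_{j-1}'$. Proposition~\ref{prp:charge} gives $0\le-|\partial\widehat W|/(2\Delta)$, which is false as well.

By Propositions~\ref{prp:surface} and~\ref{prp:decay}, the probability that \eqref{eq:witness} holds for a given $x$ and some $j\le k$ is at most
\[
C\sum_{j\ge0}t_j^d\sum_{i\ge j}\pi_i+C\sum_{j\ge1}t_j^d\exp(-R_{j-1}^2)\le p\log^C(1/p).
\]
This bounds $\p(\cE,\,Q>0,\,x\notin\cR)$. Averaging over $x$ and letting $L\to\infty$ gives $(1-\theta)/2\le p\log^C(1/p)$, and the factor $2$ is absorbed by increasing $C$.\qed

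\subsection{Control of the removed charge by a flow}
\label{app:surface}

This subsection contains the proof of Proposition~\ref{prp:surface}.

\medskip\noindent\emph{The flow.}
Let $m_*=\lceil\log_2L\rceil$. For $0\le m\le m_*$, let $\nu_m$ be the uniform probability on $\{0,\dots,\min(2^m,L)-1\}\subseteq\Z_L$. For $m<m_*$, $0\le y<L$ and $1\le i\le d$, put
\[
f_m(y)=\sum_{y'=0}^{y}(\nu_m-\nu_{m+1})(y'),\qquad F_{m,i}=\nu_{m+1}^{\otimes(i-1)}\otimes f_m\otimes\nu_m^{\otimes(d-i)}.
\]
Let $F_{m_*,i}$ be the constant function $L^{1-d}$ on $\Z_L^d$. Every $F_{m,i}$ is supported within distance $C2^m$ of the origin and is bounded by $C2^{(1-d)m}$. Hence
\begin{equation}
\label{eq:kernel}
\|F_{m,i}\|_1\le C2^m,\qquad\|F_{m,i}\|_2^2\le C2^{(2-d)m}\le C2^{-m},
\end{equation}
where the last step uses $d\ge3$. Write $\nabla_ig(z)=g(z)-g(z-e_i)$. Then $\sum_i\nabla_iF_{m,i}=\nu_m^{\otimes d}-\nu_{m+1}^{\otimes d}$. So every function $g$ on $\Z_L^d$, with average $\bar g$, satisfies
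\begin{equation}
\label{eq:div}
g-\bar g=\sum_{m<m_*}\sum_{i}\nabla_i(F_{m,i}*g).
\end{equation}

Given $U\subseteq\T$, let $u(z)=\1_U(z,1)$, and let $\Sigma$ be the set of $z$ such that $u(z)\ne u(z+e_i)$ for some $i$. Apply \eqref{eq:div} to $u$ and use that $\nabla_i$ commutes with convolution. With \eqref{eq:kernel}, this gives
\[
\Big|\sum_zu(z)-\iota(U)L^d\Big|\le\|u-\bar u\|_1\le CL|\Sigma| .
\]
Now pair \eqref{eq:div} with $u$ and sum by parts. Since $L\bar g=F_{m_*,i}*g$, we obtain
\begin{equation}
\label{eq:pair}
\Big|\langle g,u\rangle-\iota(U)\sum_zg(z)\Big|\le C\sum_{z\in\Sigma}\sum_{m\le m_*}\sum_i|F_{m,i}*g(z)| .
\end{equation}

\medskip\noindent\emph{The weight.}
Let $g_j(z)=\sum_a\xi_j(z,a)$. These variables are bounded by $n_0$. They are centered, by translation invariance and because $\E\,\xi_j(\T)=0$. The difference $|\xi_j(U)-\langle g_j,u\rangle|$ is at most the number of points of $X_j$ in cells on which $\1_U$ is not constant. All these cells, and all cells of $\Sigma$, are within a constant distance $C_0$ of $\dv U$. With $\ell_j=R_j^{10d}$, define
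\[
Y_{j,m}(x)=\sum_{z:\,\dist(x,(z,1))\le C_0}\ \sum_i|F_{m,i}*g_j(z)|,\qquad
Y_j(x)=\ell_j\,\1\{\dist(x,X_j)\le C_1\ell_j\}.
\]
We choose the constant $C_1\ge1$ so large that $Y_j(x)=0$ implies $Y_{j,m}(x)=0$ whenever $2^m\le\ell_j$. By \eqref{eq:kernel}, the sum of $Y_{j,m}$ over these values of $m$ is then at most $CY_j$. Set
\[
w_k=\sum_{j\le k}\Big(Y_j+\sum_{m\le m_*:\ 2^m>\ell_j}Y_{j,m}\Big).
\]
Property (a) is immediate. Property (b) follows by summing \eqref{eq:pair} over $g=g_0,\dots,g_k$.

\medskip\noindent\emph{Tails of the summands.}
Assign to each summand $Y$ of $w_k$ a scale $\ell$, equal to $\ell_j$ for $Y_j$ and to $2^m$ for $Y_{j,m}$. All scales are at least $\ell_0$, which is large. We have $0\le Y\le C\ell$, and $Y(x)$ depends only on the vacancies and labels in $\cB(x,C\ell)$.

For $Y=Y_{j,m}$ we have $R_j^d\le\ell^{1/10}$, and the field $g_j$ has range of dependence $CR_j$. So \eqref{eq:hoeffding} and \eqref{eq:kernel} give
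\begin{equation}
\label{eq:tail1}
\p\big(Y(x)>\ell^{-1/4}\big)\le C\exp\big(-c\,\ell^{1/2}/R_j^d\big)\le\exp(-\ell^{1/3}).
\end{equation}
For $Y=Y_j$, the hypothesis on $\pi_j$ gives $\p(Y(x)\ne0)\le C\ell^dR_j^{-\kappa}=C\ell^{d-40d^3}$. In both cases,
\begin{equation}
\label{eq:tail2}
\p\big(Y(x)>\ell^{-1/4}\big)\le\ell^{-d(d+3)}.
\end{equation}

\medskip\noindent\emph{Sums over linked sets.}
Fix a vertex $x$ and an integer $s\ge s_k$. Say that a summand $Y$ of scale $\ell$ \emph{fails} if $Y(\gamma)>2s\ell^{-1/4}$ for some $r$-linked set $\gamma\ni x$ with $s$ vertices. Let $\lambda=\ell^{d+3}$.

Suppose first that $\lambda\le\sqrt s$. By traversing a spanning tree, we can visit all of $\gamma$ in $2s$ steps of length at most $r$, starting from $x$. Record the position at every multiple of $\lambda$ steps. There are at most $(C\lambda^d)^{2s/\lambda}$ possible records. The balls of radius $r\lambda$ around the recorded positions cover $\gamma$ and contain at most $Cs\lambda^{d-1}$ vertices. For a fixed record, \eqref{eq:tail2} shows that the expected number of these vertices with $Y>\ell^{-1/4}$ is at most $Cs/\lambda$. By \eqref{eq:chernoff}, the number is less than $s\ell^{-2}$ for all records at once, except with probability
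\[
\exp\big(Cs\ell^{-d-3}\log\ell-cs\ell^{-d-2}\big)\le e^{-s/\lambda}\le e^{-\sqrt s}.
\]
Outside this exceptional event, $Y(\gamma)\le s\ell^{-1/4}+Cs/\ell$, so $Y$ does not fail. There are at most $C\log^2s$ summands of this kind.

Suppose next that $\lambda>\sqrt s$. Since $2d+6\le4d$, we have $\ell>s^{1/(4d)}\ge\ell_k$. So $Y$ is one of the $Y_{j,m}$. By \eqref{eq:tail1} and a union bound over $\cB(x,rs)$, it fails with probability at most $Cs^d\exp(-\ell^{1/3})$. For each dyadic $\ell$ there are at most $k+1\le\log s$ such summands.

Altogether, some summand fails with probability at most $\exp(-s^{1/(13d)})$. If none fails, then every $\gamma$ as above satisfies
\[
w_k(\gamma)\le Cs\sum_{j\ge0}\ell_j^{-1/4}\le s/R_0 .
\]
Since $s_k^{1/(13d)}\ge R_k^9$, summing over $s\ge s_k$ proves (c).\qed

\subsection{Control of the removal probabilities}
\label{app:peeling}

We turn to Proposition~\ref{prp:decay}. Clearly $\pi_0=p$. If $x\in X_1$, then $x$ lies in a circuit $S$ of $G$ of diameter at most $R_1$. In the undiluted torus we have $|N_\T(S)|\ge|S|$ by regularity. Equality would make $S\cup N_\T(S)$ a connected component of $\T$, so $|N_\T(S)|\ge|S|+1$. Since $|N_G(S)|=|S|-1$, there are two vacancies in $\cB(x,R_1+1)$. Hence $\pi_1\le CR_1^{2d}p^2$.

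For small $p$, each of the three bounds in the proposition implies $\pi_j\le R_j^{-\kappa}$ for its index $j$. We may therefore assume this inequality for $j\le k+1$, and it remains to bound $\pi_{k+2}$. Take $L\ge R_{k+3}$ and, by symmetry, $x\in A$.

If $x\in X_{k+2}$, then $x$ is the top of a circuit $S$ of $G_{k+1}$ of diameter at most $R_{k+2}$. By Lemma~\ref{lem:circuits}(c), $S$ is also a circuit of $G_k$. Its top is not in $X_{k+1}$, so $\diam S>R_{k+1}$. The set $U=S\cup N_{G_k}(S)$ is connected and $A$-closed at level $k$, and $\chi_k(U)=1$. Its diameter exceeds $t_k$, so
\[
U\subseteq\widehat U,\qquad\widehat U\cup\dv\widehat U\subseteq\Lambda:=\cB(x,2R_{k+2}).
\]
In particular, $\iota(\widehat U)=0$, and $|\partial\widehat U|\ge cR_{k+1}^{1/2}$ by \eqref{eq:iso}. Proposition~\ref{prp:charge} shows that either $\Lambda$ meets a $k$-heavy set or
\begin{equation}
\label{eq:many}
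|\Lambda\cap X_k'|\ge cR_{k+1}^{1/2}.
\end{equation}

The first event has probability at most $CR_{k+2}^d\exp(-R_k^2)$ by Proposition~\ref{prp:surface}(c). For the second, the inclusion $X_k'\subseteq X_{k+1}$ gives
\[
\E|\Lambda\cap X_k'|\le CR_{k+2}^d\pi_{k+1}\le CR_{k+1}^{dK-\kappa}\le1 .
\]
Moreover, whether $y\in X_k'$ depends only on the vacancies and labels in $\cB(y,2t_k)$. Since $R_{k+1}^{1/2}/t_k^d=R_k^{20d^3}$, the bound \eqref{eq:chernoff} shows that \eqref{eq:many} has probability at most $\exp(-cR_k^{20d^3})$. We conclude that
\[
\pi_{k+2}\le CR_k^{dK^2}\exp(-R_k^2)+\exp\big(-cR_k^{20d^3}\big)\le e^{-R_k}.
\]
The constants do not depend on $k$, so the last inequality holds for all $k$ once $R_0$ is large enough.\qed

\subsection{The number of extended zero modes}
\label{app:modes}

Finally, we prove Theorem~\ref{thm:modes}. Let $k=k(n)$ and work on the event $\cE$ of Appendix~\ref{app:main}, which has high probability in both models.

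For each $x$ in $X=X_1\cup\dots\cup X_k$, choose a circuit $S_x$ that caused the removal of $x$. By Lemma~\ref{lem:circuits}(c), there is a zero mode $\psi_x$ of $G$ with support $S_x$. Order $X$ by the round of removal, and within a round by decreasing label. Then $\psi_x$ is nonzero at $x$ and vanishes at all earlier points of $X$. So the matrix $(\psi_x(y))_{x,y\in X}$ is triangular and invertible. Using Lemma~\ref{lem:circuits}(c) again, we get
\begin{equation}
\label{eq:split}
\cZ=\cZ'\oplus\ker M_{G_k},\qquad\cZ'=\operatorname{span}\{\psi_x:x\in X\}\subseteq\cZ_{R_k}.
\end{equation}
By \eqref{eq:clean}, $G_k$ has no circuit in $B$ if $Q\ge0$ and none in $A$ if $Q\le0$. Hence $\dim\ker M_{G_k}=|Q|$.

It remains to show that $\cZ_{cL}\subseteq\cZ'$. Group the circuits $S_x$ into clusters by joining two of them when they intersect. The union of a cluster is $r$-linked, and $w_k\ge1$ on it by Proposition~\ref{prp:surface}(a). It is not $k$-heavy, so it has fewer than $s_k$ vertices.

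Let $\psi\in\cZ$ have a support of diameter at most $cL$, and write $\psi=\psi'+\psi''$ according to \eqref{eq:split}. The triangular matrix above is block diagonal with respect to the clusters, so $\psi'$ involves only clusters that meet the support of $\psi$. The support of $\psi''$ therefore has diameter at most $2cL$. Suppose that $\psi''\ne0$. Then its support contains a circuit $S$ of $G_k$, say in $A$. The set $U=S\cup N_{G_k}(S)$ has charge $1$, and $\widehat U$ lies in a ball of radius $3cL$. For $c$ small enough this gives $\iota(\widehat U)=0$, which contradicts \eqref{eq:clean}.

Thus $\cZ_t=\cZ'$ for all $t\in[R_k,cL]$, and this space has codimension $|Q|$ in $\cZ$. The limit laws follow from Propositions~\ref{prp:clt} and~\ref{prp:comp}.\qed

\end{document}
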